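\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Mixed vanishing sums and Butson matrices]{Mixed vanishing sums, block sums, and the nonexistence of Butson Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Butson Hadamard matrices $\BH(n,q)$ whose order $n>1$ is coprime to $q$. We prove without a computer that there are no $\BH(19,15)$ matrices, which settles existence for $q=15$ and all $n\leq21$. Next, for primes $r\geq5$ and $p\neq r$, we rule out $\BH(p+rs,pr)$ matrices for a positive proportion of the values $s<p$.

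Finally, for an arbitrary $q$ with least prime divisor $\ell$, we show that $n>\ell^{3/2}/3$ is necessary. The weights of vanishing sums alone give a bound linear in $\ell$.
\end{abstract}
\maketitle

\section{Introduction}
Write $\Omega_q$ for the group of complex $q$th roots of unity. An $n\times n$ matrix $H$ over $\Omega_q$ with $HH^\ast=nI$ is a Butson Hadamard matrix \cite{But}, and $\BH(n,q)$ is the set of these matrices. The Fourier matrices and their Kronecker products have $\gcd(n,q)>1$. Examples with $\gcd(n,q)=1$ are harder to find, because their inner products must involve several primes at once.

By a theorem of Lam and Leung \cite{LL}, an order $n>1$ is a sum of prime divisors of $q$. Other known obstructions come from the determinant \cite{W}, from counting in a few rows \cite{BBS}, from positive definite functions \cite{CMS}, and from exhaustive search \cite{LOS}. Hiranandani and Schlenker \cite{HS} excluded circulant $\BH(p+r,pr)$ matrices for distinct primes $p,r\geq5$.

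The closest work to ours is by Bruzda, Czifra, Nagy, and Sz\"oll\H{o}si \cite{BCNS}. Using the Gram matrices of Hadamard powers, they excluded $\BH(16,15)$ matrices by computer. They also excluded $\BH(p+3s,3p)$ matrices under several arithmetic hypotheses, which cover $\BH(17,15)$.

We extend these results in three steps. In Section~\ref{sec2} we prove that $\BH(19,15)$ is empty (Theorem~\ref{T19}). The normalization, the determinant test, and the linear equations over $\mathrm{GF}(5)$ are taken from \cite{BCNS}. In place of a computer classification we compare the Gram matrices of the rows and of the columns. In Section~\ref{sec3} we show, for distinct primes $p,r$ with $r$ odd and $1\leq s<p$, that a $\BH(p+rs,pr)$ matrix requires
\[s\geq\frac{p+1}2-\frac{p-1}{\sqrt{2r+1}-1}\]
(Theorem~\ref{Tone}). We then deduce that for $1<n\leq21$ a $\BH(n,15)$ matrix exists exactly when $\gcd(n,15)>1$ (Corollary~\ref{C15}).

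In Section~\ref{sec4} the root order $q$ is arbitrary, with least prime divisor $\ell$. Theorem~\ref{Tgen} reduces the existence problem for $1<n\leq\ell^{3/2}/3$ to prime power root orders, and so excludes every $n$ coprime to $q$ in this range. The best exponent in such a statement is at most $2$; we do not determine it (see Remark~\ref{Rend}).

\section{The nonexistence of BH(19,15) matrices}\label{sec2}
We begin with conventions used throughout. The symbol $\circ$ is the entrywise product, and $e$ and $J$ are the all-one column vector and matrix. The \emph{quotient} of two distinct rows of $H$ is $H_i\circ\overline{H_j}$. For a prime $p$, a \emph{$p$-cycle} of this pair is a set of $p$ positions on which the quotient runs through a coset of $\Omega_p$. The same terms apply to columns.

\begin{lemma}[{\cite[Corollaries~3.4 and 4.9]{LL}}]\label{LLL}
Let $H\in\BH(n,q)$. Suppose that $q$ has at most two prime divisors, or that $n<p_1(p_2-1)+p_3-p_2$, where $p_1<p_2<p_3$ are its three least prime divisors. Then the positions of every quotient can be partitioned into cycles.
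\end{lemma}

If $p^a$ is the exact power of $p$ dividing $q$, then $H=A\circ B$ for unique matrices $A$ over $\Omega_{q/p^a}$ and $B$ over $\Omega_{p^a}$. We call $B$ the \emph{$p$-part} of $H$. On a $p$-cycle the quotient of $A$ is constant and that of $B$ runs through a coset. On any other cycle the roles are reversed.

If $\gcd(n,q)=1$, then $n$th roots are unique in $\Omega_q$. Divide each row by the $n$th root of its product, and then do the same for the columns. The second step preserves the row products, as the column products multiply to $1$. All row and column products of $H$, $A$, and $B$ are then $1$, and we call $H$ \emph{normalized}.

For the rest of this section suppose that $H=A\circ B\in\BH(19,15)$ is normalized, with $A$ over $\Omega_3$ and $B=[\zeta^{b_{ik}}]$. Here $\omega=(-1+\sqrt{-3})/2$, $\zeta$ generates $\Omega_5$, and $b_{ik}\in\mathrm{GF}(5)$.

\begin{lemma}[{cf.~\cite[Lemmas~2.2 and 2.7]{BCNS}}]\label{Lbasic}
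The following hold for distinct rows $i,j$, and likewise for columns.
\begin{enumerate}
\item[(a)] $\langle A_i,A_j\rangle\in\{10,-5\}$. In the first case $A_i$ and $A_j$ differ in exactly $6$ positions.
\item[(b)] For each $z\in\Omega_3$, the sum of $b_{ik}-b_{jk}$ over the $k$ with $A_{ik}\overline{A_{jk}}=z$ is $0$.
\item[(c)] No value occurs more than $5$ times in $H_i\circ\overline{H_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are two $5$-cycles and three $3$-cycles, which gives (c). By normalization, the values of $A_i\circ\overline{A_j}$ on the two $5$-cycles have product $1$, which gives (a). Similarly, the values of $B_i\circ\overline{B_j}$ on the three $3$-cycles have product $1$. The set in (b) consists of one position from each $3$-cycle and of whole $5$-cycles, so (b) follows.
\end{proof}

These properties are all we need from the normalization. They survive transposition, multiplication of $H$ by an element of $\Omega_{15}$, and the Galois automorphism replacing $A$ by $\overline A$. A \emph{norm} will mean a number $|z|^2$ with $z\in\mathbb Z[\omega]$. Every prime congruent to $2$ modulo $3$ has even exponent in a nonzero norm.

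\begin{lemma}\label{Lblocks}
Let $\Gamma$ be the graph on the rows in which $i\sim j$ if $\langle A_i,A_j\rangle=10$. Then $\Gamma$ is a disjoint union of at most three cliques.
\end{lemma}
\begin{proof}
Let $W$ be $\frac85I$ plus the adjacency matrix of $\Gamma$. The matrix $AA^\ast=15W-5J$ is invertible modulo $5$, hence positive definite. So $W$ is positive definite, $\mu(\Gamma):=e^TW^{-1}e<3$, and
\begin{equation}\label{det}
\det(AA^\ast)=3^{18}\det(5W)(3-\mu(\Gamma)).
\end{equation}
Since $\mu=\max_v(2e^Tv-v^TWv)$, this invariant is additive over components and does not increase on passing to induced subgraphs. A graph on $m$ vertices has $\mu\geq f(m):=5m/(5m+3)$, with equality for $K_m$.

The graphs $P_4$, $C_4$, and $K_{1,3}$ have an eigenvalue below $-8/5$, so they are not induced in $\Gamma$. A connected graph without induced $P_4$ and $C_4$ has a vertex adjacent to all others \cite{Wolk}. Hence a noncomplete component is a graph $P(u,v,w)$ obtained by joining $K_v$ completely to $K_u\cup K_w$. Put $\sigma=f(u)+f(w)$. Taking a Schur complement gives
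\[\sigma<\frac1{f(v)},\qquad \mu(P(u,v,w))=\sigma+\frac{(\sigma-1)^2}{1/f(v)-\sigma}.\]
The inequality fails for $P(1,3,1)$ and $P(1,2,2)$, while $P(2,1,2)$ and $P(1,1,4)$ have $\mu>3$. So the component has at most $5$ vertices, and therefore it has $\mu<3-f(14)<2.05$. As $P(1,1,2)$ and $P(1,2,1)$ have $\mu=230/107$ and $5/2$, the component is $P_3$, with $\mu=10/7$. The other $16$ vertices then form a clique, because $10/7+f(13)$ and $f(15)+f(1)$ both exceed $11/7$.

Suppose instead that all components are cliques. There are at most four, as $5f(1)>3$. If there are four, their sizes are $(16,1,1,1)$ or $(15,2,1,1)$, because $f$ is concave and $f(14)+f(3)+2f(1)>3$.

Up to powers of $3$, the values of \eqref{det} for the three exceptional graphs are $2^4\cdot353$, $2^6\cdot107$, and $2^5\cdot13$. None is a norm.
\end{proof}

Denote the cliques by $R_t$, $t\in\mathbb Z_3$, allowing empty ones, and put $n_t=|R_t|$. Let $U$ be the $19\times3$ matrix of their indicator vectors, and let $D=U^TU$. Define $C_t$, $U'$, $D'$ in the same way for the columns. With $K=3I_3-J_3$, we have
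\begin{equation}\label{gram}
AA^\ast=9I+5UKU^T,\qquad A^\ast A=9I+5U'KU'^T.
\end{equation}
Let $E(a,b,c)=ab+ac+bc$, and $N=361-3E(n_0,n_1,n_2)$. Comparing the traces of the squares in \eqref{gram} shows that the column blocks give the same $N$. The matrix $L=KDK-19K$ has entries $L_{tm}=3n_{-t-m}-19$. It satisfies $Le=0$ and $L^2=3NK$, and its eigenvalues on $e^\perp$ are $\pm3\sqrt N\neq0$. Consequently $\det(AA^\ast)=9^{17}(104^2-25N)$.

The \emph{composition} of a vector over $\Omega_3$ is the triple counting its entries $1,\omega,\omega^2$.

\begin{table}[htbp]
\centering
\caption{$E(a,b,c)$ for $a\geq b\geq c$ and $a+b+c=19$}\label{tab}
\begin{tabular}{cl}
\toprule
$c$ & values for $b=c,c+1,\dots$\\
\midrule
0 & 0, 18, 34, 48, 60, 70, 78, 84, 88, 90\\
1 & 35, 50, 63, 74, 83, 90, 95, 98, 99\\
2 & 64, 76, 86, 94, 100, 104, 106\\
3 & 87, 96, 103, 108, 111, 112\\
4 & 104, 110, 114, 116\\
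5 & 115, 118, 119\\
6 & 120\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{Lsums}
At least two row blocks are nonempty, and the blocks can be labelled so that $|C_t|=n_t$. There are $x,y\in\mathbb C$ with
\begin{equation}\label{xy}
|x|^2+N|y|^2=104,\qquad x\overline y+\overline xy=5,
\end{equation}
such that the sums $\sigma_{im}=\sum_{k\in C_m}A_{ik}$ satisfy
\begin{equation}\label{sums}
\sigma_{it}-\sigma_{im}=x+y(n_t-n_r),\qquad \sigma_{im}-\sigma_{ir}=y(n_r-n_m)
\end{equation}
whenever $i\in R_t$ and $\{t,m,r\}=\mathbb Z_3$. The same holds for $A^T$, with the same $x,y$.
\end{lemma}
\begin{proof}
Computing $AA^\ast A$ from \eqref{gram} gives $UKU^TA=AU'KU'^T$. If there is a single block, then $JA=AJ$, and the common row sum has norm $199$. The composition of a row then has $E=54$, which is missing from Table~\ref{tab}.

So $U$ and $U'$ are injective on $e^\perp$. The matrix $UKU^TA$ has its columns in $U(e^\perp)$ and its rows in $U'(e^\perp)$. It therefore equals $UMU'^T$ for a $3\times3$ matrix $M$ with zero row and column sums. Cancelling $U$ or $U'$, and using $K^2=3K$, we get
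\begin{gather}
AU'K=UM,\qquad KU^TA=MU'^T,\label{M1}\\
KDM=MD'K,\qquad MM^\ast=3(9K+5KDK)=3(104K+5L).\label{M2}
\end{gather}

Suppose that the row and column partitions of $19$ differ. By Table~\ref{tab}, $E=104$ or $E=90$. In the first case $\det(AA^\ast)=9^{17}\cdot69\cdot139$ is not a norm. In the second case we may take $D=\operatorname{diag}(10,9,0)$ and $D'=\operatorname{diag}(12,6,1)$. By \eqref{M1}, the vector $\sum_{i\in R_0}A_i$ has the constant value $s_m=(M_{0m}-M_{2m})/3$ on $C_m$. Equations \eqref{gram} and \eqref{M2} give
\[12|s_0|^2+6|s_1|^2+|s_2|^2=1090,\qquad |s_0|^2+|s_1|^2+|s_2|^2=168,\]
so $11|s_0|^2+5|s_1|^2=922$. This has no solution, since a sum of ten cube roots of unity has norm $100$, $73$, or at most $52$.

Thus we may take $D=D'$. By \eqref{M2}, $M$ commutes with $L$, so $M=xK+yL$, and the formula for $MM^\ast$ becomes \eqref{xy}. Since $L=[n_{-t-m}]K$ and $M=M^T$, the remaining claims follow from \eqref{M1}.
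\end{proof}

\begin{proposition}\label{Pproj}
We may assume that $A=\left[\begin{smallmatrix}F&J\\J&G\end{smallmatrix}\right]$, where either
\begin{enumerate}
\item[(i)] $F$ and $G$ have orders $11$ and $8$, and all their rows and columns have compositions $(0,6,5)$ and $(3,3,2)$, respectively; or
\item[(ii)] the orders are $10$ and $9$, and the compositions are $(1,6,3)$ and $(2,5,2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\Tr w=w+\overline w$. If $w$ is a sum of $a$ cube roots of unity minus a sum of $b$ of them, then for every $j$
\begin{equation}\label{range}
-a-2b\leq\Tr(\omega^jw)\leq2a+b,\qquad \Tr(\omega^jw)\equiv b-a\pmod3.
\end{equation}

First suppose that two sizes agree, say $n_1=n_2$. All blocks are then nonempty. Put $\nu=n_0-n_1$ and $z=\nu y$. By \eqref{sums}, $x+z=\sigma_{i0}-\sigma_{i1}$ for $i\in R_0$, while $x=\sigma_{i1}-\sigma_{i0}$ and $z=\sigma_{i2}-\sigma_{i0}$ for $i\in R_1$. By \eqref{xy}, both numbers $|x\pm z|^2=104\pm5\nu$ are norms. This leaves four cases.
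\begin{itemize}
\item If $n_1=2$, then $|x-z|^2=39$, whereas $|x-z|\leq4$.
\item If $n_1=5$, then $|x+z|^2=124$. By the congruence in \eqref{range}, the traces of $\omega^j(x+z)$ are $-22,8,14$. But the lower bound is $-19$.
\item If $n_1=8$, then $|x+z|^2=79$, with traces $17,-4,-13$. But the upper bound is $14$.
\item If $n_1=9$, then $|x+z|^2=64$ and $|x-z|^2=144$. For some $j$ we have $\Tr(\omega^j(x+z))=-16$, and also $|\Tr(\omega^j(x-z))|\geq12$. So $\omega^jx$ or $\omega^jz$ has trace at most $-14$. But the lower bound is $-11$.
\end{itemize}

Hence the sizes are distinct. Let $g$ be the greatest common divisor of their differences, and let $N_0=N/g^2$. Then $g\in\{1,2,4\}$, and either $N_0\in\{7,13,19\}$ or $N_0\geq31$. Moreover, $N_0=7$ if $g=4$, and $N_0\in\{7,13,19,43\}$ if $g=2$. Since $\sigma_{im}\equiv n_m$ modulo $\sqrt{-3}$, equation \eqref{sums} shows that $x$ and $z:=gy$ lie in $\mathbb Z[\omega]$, with $z\equiv-g$ modulo $\sqrt{-3}$. By \eqref{xy}, for some integer $h$,
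\begin{equation}\label{disc}
|x|^2+N_0|z|^2=104,\qquad \Tr(x\overline z)=5g,\qquad 4|xz|^2=25g^2+3h^2.
\end{equation}
If $|z|>1$, then $(N_0,|z|^2,|x|^2)$ is one of
\[(7,4,76),\ (13,7,13),\ (7,13,13),\ (7,7,55),\ (13,4,52),\ (19,4,28).\]
The first three violate the last equation of \eqref{disc} modulo $5$, and $55$ is not a norm. In the last two, $2$ divides both $x$ and $z$, which forces $g=4$ and $N_0=7$. So $|z|=1$, and the last equation of \eqref{disc} now excludes $g=2$ and $g=4$.

After multiplying $A$ by a cube root of unity, and conjugating it if necessary, we have $y=-1$ and $x=(-5+(2d+1)\sqrt{-3})/2$ with an integer $d\geq0$. Then $E(n_0,n_1,n_2)=88+d(d+1)$. By \eqref{sums}, a row in $R_t$ has the compositions
\begin{equation}\label{comp}
\begin{aligned}
&(n_m-u-v,\ u,\ v)&&\text{on each }C_m,\ m\neq t,\\
&(11-n_t-u-v,\ n_t-5+d+u,\ n_t-6-d+v)&&\text{on }C_t,
\end{aligned}
\end{equation}
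where $u,v\geq0$ depend only on the row. In particular, all sizes are at most $11$. Table~\ref{tab} leaves $(11,8,0)$, $(10,9,0)$, $(11,6,2)$, $(10,6,3)$, $(8,6,5)$, with $d=0,1,3,4,5$.

In the last three cases a row of the smallest block has $u+v\leq6$, and $v\geq7,7,6$, respectively. So only $(8,6,5)$ can occur, with $(u,v)=(0,6)$. But then two such rows differ in at most $4$ positions, contrary to Lemma~\ref{Lbasic}(a). In the first two cases the empty block forces $u=v=0$, and \eqref{comp} for $A$ and $A^T$ gives (i) and (ii).
\end{proof}

Case (ii) will lead to the following linear system.

\begin{lemma}\label{Lpet}
Let $b$ be a matrix over $\mathrm{GF}(5)$ indexed by the vertices of the Petersen graph. Suppose that $b$ and $b^T$ both satisfy
\begin{align}
b_{ii}+b_{ik}+b_{ik'}&=b_{ji}+b_{jk}+b_{jk'}&&\text{if }i\sim j,\label{pa}\\
b_{ij}+b_{ik}+b_{ik'}&=b_{jj}+b_{jk}+b_{jk'}&&\text{if }i\not\sim j,\ i\neq j,\label{pb}
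\end{align}
where $k,k'$ are the two neighbours of $i$ at distance $2$ from $j$. Then $b$ is constant.
\end{lemma}
\begin{proof}
We may treat the skew-symmetric and symmetric parts separately. Put $\rho_i=\sum_{k\sim i}b_{ik}$. The vertices at distance $2$ from $j$ form a hexagon $h_t$, $t\in\mathbb Z_6$. The opposite vertices $h_t,h_{t+3}$ are adjacent to the same neighbour $m_t$ of $j$. Put $\phi_t=b_{jh_t}$.

Let $b$ be skew-symmetric. Then \eqref{pa} reads $\rho_i=b_{jk}+b_{jk'}$. Summing over $j\sim i$ gives $\rho_i=0$, so $\phi_{t+3}=-\phi_t$. Now \eqref{pb} reads $\phi_{t-1}+\phi_t+\phi_{t+1}=-b_{h_tm_t}$. Hence $b_{km}=-b_{k'm}$ for any two of the three neighbours of a vertex $m$, and so $b$ vanishes on edges. It follows that also $\phi_{t+3}=\phi_t$, and $b=0$.

Let $b$ be symmetric, and put $\epsilon_t=b_{h_th_{t+1}}$. Solving the three equations \eqref{pa} at a vertex $i$ with neighbours $j,k,k'$, and rewriting \eqref{pb}, we get
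\begin{equation}\label{psym}
b_{jk}=\tfrac12(b_{ii}-\rho_i)+2b_{ik'},\qquad \phi_{t-1}-\phi_t+\phi_{t+1}=\epsilon_{t-1}+\epsilon_t-b_{jj}.
\end{equation}
With $\psi_t=\phi_t-\phi_{t+3}$ and $\Delta_t=\epsilon_t-\epsilon_{t+3}$, this gives
\begin{equation}\label{podd}
\psi_{t-1}-\psi_t+\psi_{t+1}=\Delta_{t-1}+\Delta_t.
\end{equation}
The left side changes sign under $t\mapsto t+1$, so $\Delta_{t-1}+2\Delta_t+\Delta_{t+1}=0$. Adding two consecutive relations gives $\Delta_{t+1}=-\Delta_t$.

Label the vertices by the $2$-subsets of $\{1,\dots,5\}$, with disjoint sets adjacent. For $j=12$ take $(h_1,\dots,h_6)=(13,24,15,23,14,25)$. Put $\gamma(12345)=b_{13,24}-b_{14,23}$, and define $\gamma$ on other orderings by relabelling. The relation $\Delta_1=-\Delta_2$ says that $\gamma$ is invariant under cycling its last three arguments. It is also invariant under exchanging the first pair of arguments with the second. These operations generate the alternating group. Thus the three terms of the identity $\gamma(12345)+\gamma(13425)+\gamma(14235)=0$ are equal, and $\gamma=0$.

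So the value of $b$ on an edge depends only on the symbol $c$ missing from its ends; call it $\theta_c$. By \eqref{psym}, $\psi_1=-\psi_2=\psi_3=2(\theta_1-\theta_2)$, and \eqref{podd} gives $\theta_1=\theta_2$. Therefore $b$ is constant on edges, and we may subtract this constant. Adding two consecutive instances of the second equation in \eqref{psym} now gives $b_{mm}=-2b_{jj}$ for all $m\sim j$. Hence the diagonal vanishes, and $b=0$ by \eqref{psym}.
\end{proof}

\begin{theorem}\label{T19}
The set $\BH(19,15)$ is empty.
\end{theorem}
\begin{proof}
Consider case (i) of Proposition~\ref{Pproj}, and let $P$ be the $\{0,1\}$-matrix marking the entries $1$ of $G$. Apply Lemma~\ref{Lbasic}(b) with $z=1$. For each $j\in R_1$, it shows that $\sum_{k\in C_1}P_{jk}b_{ik}$ does not depend on $i\in R_0$.

By Lemma~\ref{Lbasic}(a), two rows of $P$ share at most two ones. If they share two, then $b_{ik}-b_{il}$ is independent of $i\in R_0$ for two distinct $k,l\in C_1$. The quotient of these columns then repeats a value $11$ times, contrary to Lemma~\ref{Lbasic}(c). So any two rows share at most one, and $PP^T=2I+J-\Pi$, where $\Pi$ is the adjacency matrix of a perfect matching. The eigenvalues are $9$, $3$, and $1$, so $P$ is invertible over $\mathrm{GF}(5)$. Then each $b_{ik}$ with $k\in C_1$ is independent of $i\in R_0$, and we have the same contradiction.

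In case (ii), permute the columns so that $F$ has its entries $1$ on the diagonal, and let $X$ mark its entries $\omega^2$. Then $F=\omega J+(1-\omega)(I-\omega X)$ and $FF^\ast=9I+J$. Comparing coefficients, as in \cite[Proposition~3.2]{BCNS}, gives $X=X^T$ and $X^2+X=2I+J$. Thus $X$ is the adjacency matrix of the Petersen graph. Lemma~\ref{Lbasic}(b) with $z=\omega$, for pairs in $R_0$ and in $C_0$, gives the hypotheses of Lemma~\ref{Lpet}. After multiplication by a power of $\zeta$, we therefore have
\[H=\begin{bmatrix}F&Y\\Z&Q_0+\omega Q_1+\omega^2Q_2\end{bmatrix}.\]
Here $Y,Z$ are over $\Omega_5$, and $Q_0,Q_1,Q_2$ are over $\Omega_5\cup\{0\}$, with disjoint supports and $2,5,2$ nonzero entries per row.

Orthogonality gives $YY^\ast=Z^\ast Z=10I-J$, and hence $Y^\ast Y=10I_9$. In the upper right block of $HH^\ast$, the coefficients of $1$ and $\omega^2$ over $\mathbb Q(\zeta)$ must agree. This means that $(I-X)Z^\ast=Y(Q_1-Q_0)^\ast$. The squared Frobenius norm of the left side is $\operatorname{tr}((I-X)^2(10I-J))=360$, while that of the right side is $10\cdot9\cdot7=630$.
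\end{proof}

\section{The nonexistence of BH$(p+rs,pr)$ matrices for small $s$}\label{sec3}
In this section $p$ and $r$ are distinct primes, $r$ is odd, and $n=p+rs$ with $1\leq s<p$. Every quotient of a $\BH(n,pr)$ matrix then has one $p$-cycle and $s$ cycles of length $r$.

\begin{lemma}[{cf.~\cite[Lemma~3.1]{BCNS}}]\label{Lreg}
Let $H=A\circ B\in\BH(n,pr)$ be normalized, with $p$-part $B$. Then all rows of $A$ have the same sum $\alpha$, and $|\alpha|^2=n+(n-1)p$.
\end{lemma}
\begin{proof}
By normalization, a quotient of $A$ has value $1$ on its $p$-cycle. So $AA^\ast=A^\ast A=rsI+pJ$. Computing $AA^\ast A$ in two ways gives $AJ=JA=\alpha J$, and then $n|\alpha|^2=e^TA^\ast Ae=n(rs+np)$.
\end{proof}

\begin{theorem}\label{Tone}
If a $\BH(p+rs,pr)$ matrix exists, then
\[s\geq\frac{p+1}2-\frac{p-1}{\sqrt{2r+1}-1}.\]
In particular, $\BH(p+r,pr)$ is empty for any two distinct odd primes $p,r$.
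\end{theorem}
\begin{proof}
Take $H=A\circ B$ as in Lemma~\ref{Lreg}. For $z\in\Omega_p$, let $w_i(z)$ be the sum of $A_{ik}$ over the $k$ with $B_{ik}\overline{B_{1k}}=z$. For $p\nmid c$, the matrix $A\circ B^{\circ c}$ is a Galois conjugate of $H$, hence a Butson matrix. By Parseval's identity,
\[\sum_{i,z}|w_i(z)|^2=\frac1p\sum_{c=0}^{p-1}\sum_i\Bigl|\sum_kA_{ik}B_{ik}^cB_{1k}^{-c}\Bigr|^2=\frac{n|\alpha|^2+(p-1)n^2}p=2n^2-n.\]
The row $i=1$ contributes $|\alpha|^2$, which leaves $(n-1)(2n-p)$. So some $i\neq1$ has $\sum_z|w_i(z)|^2\leq2n-p=p+2rs$.

The quotient $B_i\circ\overline{B_1}$ takes every value once on the $p$-cycle and is constant on each $r$-cycle. We can therefore choose $p-s$ values of $z$ for which $w_i(z)$ is a single root of unity. Over the other $s$ values, the sum of $|w_i(z)|^2$ is at most $s(2r+1)$. Since $\alpha=\sum_zw_i(z)$, the Cauchy--Schwarz inequality gives $|\alpha|\leq p+s\gamma$, where $\gamma=\sqrt{2r+1}-1$. Now $|\alpha|^2=p^2+rs(p+1)$, so $r(p+1)\leq2p\gamma+s\gamma^2$. Substituting $r=\gamma+\gamma^2/2$ gives the bound.

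For the last claim we may assume that $r\geq5$. Then $\gamma>2$, and the bound exceeds $1$.
\end{proof}

\begin{corollary}\label{C15}
Let $1<n\leq21$. A $\BH(n,15)$ matrix exists if and only if $\gcd(n,15)>1$.
\end{corollary}
\begin{proof}
For $n=15$ take the Fourier matrix. For the other multiples of $3$ or $5$, a $\BH(n,3)$ or $\BH(n,5)$ matrix is known \cite{LOS}. Lemma~\ref{LLL} excludes $n=2,4,7$, Theorem~\ref{Tone} excludes $n=8$, and Theorem~\ref{T19} excludes $n=19$. The orders $16$ and $17$ are excluded in \cite{BCNS}.

For $n=11$ and $n=14$, Lemma~\ref{Lreg} with $(p,r)=(5,3)$ requires a composition of $n$ with $E=20$ and $E=39$, respectively. There is none. For $n=13$ take $(p,r)=(3,5)$, so that $|\alpha|^2=49$. As $7$ is inert in $\mathbb Z[\zeta]$, Kronecker's theorem gives $\alpha=\pm7\zeta^j$. The fifth roots of unity then occur in a row of $A$ with multiplicities $c\pm7,c,c,c,c$. These sum to $13$ only if they are $-3,4,4,4,4$.
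\end{proof}

\begin{remark}
As $r$ grows, Theorem~\ref{Tone} excludes nearly half of the range $1\leq s<p$. For $r=3$ it gives no information, so it does not remove the hypotheses of \cite[Theorem~3.3]{BCNS}.
\end{remark}

\section{The nonexistence of BH$(n,q)$ matrices of small coprime order}\label{sec4}
Now let $q$ be arbitrary, with least prime divisor $\ell$, and let $H\in\BH(n,q)$ with $1<n\leq\ell^{3/2}/3$. Put
\[t=n/\ell,\qquad \delta=t^2/\ell\leq1/9.\]
Since $n\leq\ell^2$, Lemma~\ref{LLL} applies. Fix a partition into cycles for every unordered pair of rows and of columns. Each partition has at most $t$ cycles. We first show that the length of the cycle through a position hardly depends on the pair. Let $S_r(i,j)$ be the union of the $r$-cycles of the rows $i,j$.

\begin{lemma}\label{Lstable}
For distinct rows $i,j,m$ and every prime $r$, we have
\[|S_r(i,j)\setminus S_r(i,m)|\leq\delta|S_r(i,j)|.\]
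In particular, the same cycle lengths occur for all pairs of rows. The analogous statements hold for columns.
\end{lemma}
\begin{proof}
Let $C$ be an $r$-cycle of $\{i,j\}$, let $C'$ be an $r'$-cycle of $\{i,m\}$ with $r'\neq r$, and let $C''$ be any cycle of $\{j,m\}$. Suppose that two distinct positions $k,l$ lie in all three. For each of the three quotients, divide its entry at $k$ by its entry at $l$. The first two ratios have orders $r$ and $r'$, so the third has order $rr'$. But it must have prime order. Hence $|C\cap C'\cap C''|\leq1$, and at most $t^2=\delta\ell\leq\delta|C|$ positions of $C$ lie outside $S_r(i,m)$.
\end{proof}

\begin{proposition}\label{Ppure}
Only one cycle length occurs for the pairs of rows.
\end{proposition}
\begin{proof}
Suppose that two lengths occur. Then $t\geq2$, so $1/\ell\leq\delta/4$, $t/\ell\leq\delta/2$, and $t/(\ell-1)\leq\delta$.

Let $p$ be a cycle length occurring for the \emph{columns}, and write $H=A\circ B$ with $p$-part $B$ over $\Omega_{p^a}$. Let $T(k,l)$ be the union of the $p$-cycles of the columns $k,l$, and let $T=T(1,2)$. For $i\geq2$ let $S_i=\bigcup_{r\neq p}S_r(1,i)$, and let $S=S_2$. Then $|T|\geq p$ and $S\neq\emptyset$. Lemma~\ref{Lstable}, applied twice for the last inequality, gives
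\begin{equation}\label{close}
|S\setminus S_i|\leq\delta|S|,\quad |S_i|\leq\frac{|S|}{1-\delta},\quad |T\setminus T(k,l)|\leq\Bigl(\delta+\frac\delta{1-\delta}\Bigr)|T|\leq\frac{17}8\delta|T|.
\end{equation}

Let $Z_i$ be the set of values of $B_i\circ\overline{B_1}$ on $S_i$. This quotient is constant on each cycle in $S_i$, so $|Z_i|\leq|S_i|/\ell\leq t$. For $z\in\Omega_{p^a}$ define
\[F_i(z)=1_{Z_i}(z)-\frac{|Z_i\cap z\Omega_p|}p,\qquad f_i(k)=F_i(B_{ik}\overline{B_{1k}}),\]
and put $f_1=0$. Let $\mathbb E_d$ denote the average over the units $d$ modulo $q/p^a$. We estimate in two ways the sum of the nonnegative numbers
\[Q_i=\mathbb E_d\sum_{m=1}^n\Bigl|\sum_{k\in S}f_i(k)A_{ik}^dA_{mk}^{-d}\Bigr|^2.\]

For the upper bound, note that $F_i$ is the orthogonal projection of $1_{Z_i}$ onto the span of the characters $z\mapsto z^c$ with $p\nmid c$. So $F_i(z)=\sum_{p\nmid c}\lambda_{ic}z^c$, where $c$ is taken modulo $p^a$ and $\sum_c|\lambda_{ic}|^2\leq|Z_i|/p^a$. By Cauchy--Schwarz,
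\[Q_i\leq\frac{|S|}{(1-\delta)\ell p^a}\,\mathbb E_d\sum_m\sum_{p\nmid c}\Bigl|\sum_{k\in S}A_{ik}^dB_{ik}^c\cdot A_{mk}^{-d}B_{1k}^{-c}\Bigr|^2.\]
The matrix $A^{\circ d}\circ B^{\circ c}$ is a Galois conjugate of $H$. For fixed $d,m,c$, the last square therefore sums over $i$ to $n|S|$. As $n^2=\delta\ell^3$, we get
\begin{equation}\label{upper}
\sum_iQ_i\leq\frac{n^2|S|^2}{(1-\delta)\ell}\leq\frac18\ell^2|S|^2.
\end{equation}

For the lower bound, expand
\begin{equation}\label{expand}
Q_i=\sum_{k,l\in S}f_i(k)f_i(l)g_i(k,l),\qquad g_i(k,l)=\sum_m\mathbb E_d\bigl(A_{ik}\overline{A_{il}}\,\overline{A_{mk}}A_{ml}\bigr)^d.
\end{equation}
For $k\neq l$, split the sum over $m$ along the cycles of the columns $k,l$. A cycle of length other than $p$ contributes $0$. A $p$-cycle contributes $p$ times the average of the conjugates of a root of unity. If this root has order $h$, the average is $\mu(h)/\varphi(h)\geq-1/(\ell-1)$, with the M\"obius and Euler functions. If the cycle contains $i$, the root is $1$. Therefore $-\delta p\leq g_i(k,l)\leq n$ always, and $g_i(k,l)\geq(1-\delta)p$ if $k=l$ or $i\in T(k,l)$.

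We also have $-t/p\leq f_i(k)\leq1$ always, and $f_i(k)\geq1-\delta/2$ for $k\in S_i$. Since $nt/p\leq t^2\leq\delta p$, every term of $Q_i$ in \eqref{expand} is at least $-\delta p\geq-p/9$.

Call $(i,k,l)\in T\times S\times S$ \emph{good} if $i\neq1$, both $k$ and $l$ lie in $S_i$, and either $k=l$ or $i\in T(k,l)$. A good triple contributes at least $(1-2\delta)p\geq7p/9$. By \eqref{close}, the proportion of the other triples is at most
\[\frac1{|T|}+2\delta+\frac{17}8\delta\leq\frac{35}8\delta<\frac12.\]
Hence $\sum_{i\in T}Q_i\geq\frac12\bigl(\frac79-\frac19\bigr)p|T||S|^2\geq\frac13\ell^2|S|^2$, contradicting \eqref{upper}.
\end{proof}

\begin{theorem}\label{Tgen}
Let $\ell$ be the least prime divisor of $q$, let $1<n\leq\ell^{3/2}/3$, and let $H\in\BH(n,q)$. Then for some prime $p$ dividing both $n$ and $q$, the $p$-part of $H$ is itself a Butson Hadamard matrix. In particular, if $n>1$ is coprime to $q$ and a $\BH(n,q)$ matrix exists, then $n>\ell^{3/2}/3$.
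\end{theorem}
\begin{proof}
By Proposition~\ref{Ppure}, all quotient rows are partitioned into $p$-cycles for a single prime $p\mid q$. So $p\mid n$, and each quotient row of the $p$-part sums to $0$ on every cycle.
\end{proof}

\begin{remark}\label{Rend}
A known construction (see \cite{Duc,SWX} for more general forms) limits possible improvements. Let $N_0,\dots,N_m$ be the matrices of the equivalence relations given by the parallel classes of an affine plane of order $m$. Let $\eta_0,\dots,\eta_m\in\Omega_q$ have sum $1$. Since $N_i^2=mN_i$, $N_iN_j=J$ for $i\neq j$, and $\sum N_i=mI+J$, we have $\sum\eta_iN_i\in\BH(m^2,q)$.

The eight terms of $(\omega+\omega^2)(\zeta+\zeta^2+\zeta^3+\zeta^4)=1$ give a $\BH(49,15)$ matrix. So the least order $n>1$ of a $\BH(n,15)$ matrix with $\gcd(n,15)=1$ lies between $22$ and $49$.

Every large prime $m$ is a sum of three primes of size $(1/3+o(1))m$ \cite{BH}. Let $q$ be their product, let $\eta_0=1$, and let the other $\eta_i$ form three cycles. This gives coprime orders $n=(9+o(1))\ell^2$, so the exponent $3/2$ in Theorem~\ref{Tgen} cannot be raised above $2$. We were not able to decide whether the theorem holds for all $1<n\leq c\ell^2$ with some constant $c>0$.
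\end{remark}

\end{document}
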